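\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Sharp thresholds and error bounds for sliding\\ in a unified model of hysteresis and smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hysteresis and smoothing of a discontinuous switch lead to different motions along the switching surface, Filippov's and Utkin's. Bonet, Seara, Fossas and Jeffrey combined both effects in one model, with a hysteresis width $\al$ and a relaxation time $\eps$. For $\eps\ll|\al|$ they recovered one motion or the other according to the sign of $\al$. Here we treat every ratio $\al/\eps$. The distance to Filippov's motion is $\OO(\al+\eps/\al)$, without the logarithm of the earlier bound, and this is optimal. Utkin's motion persists, with error $\OO(|\al|+\eps)$, up to a sharp positive value of the ratio. If the normal velocity is affine in the switch and the sigmoid has a strictly log-concave derivative, a continuous family of sliding laws joins the two. It is followed with error $\OO(|\al|+\eps)$ away from a Hopf threshold. If either condition is dropped, a single sliding law need not exist.
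\end{abstract}

\section{Introduction}

When a flow is directed onto a surface of discontinuity from both sides, the equations on either side do not determine how it moves along the surface. Filippov's convention \cite{F} interpolates linearly between the two vector fields. Utkin's equivalent control \cite{U} keeps the functional dependence on the switch and solves for its value. The two agree when that dependence is affine, but not in general \cite{J}. The standard example, discussed in \cite{BSFJ}, is
\begin{equation}\label{ex}
\dot x=0.3+u^3,\qquad \dot y=-0.5-u,\qquad u=\sign(y).
\end{equation}
It slides along $y=0$ with velocity $-0.2$ by the first rule and $0.175$ by the second.

Bonet, Seara, Fossas and Jeffrey \cite{BSFJ} made the switch a dynamic variable, governed by $\eps\dot u=\phi((y+\al u)/\eps)-u$ for a sigmoid $\phi$. Assuming $\eps\ll|\al|$, they obtained Filippov's motion for $\al>0$, with error $\OO(\al|\log\al|)$ when $\eps=\al^2$, and Utkin's motion for $\al<0$. Kristiansen \cite{K} later studied $0<\eps\ll\al$ by blowup, for affine dependence on $u$ and sigmoids with algebraic tails. He found an invariant cylinder whose drift is Filippov's to leading order. These works leave open the true size of the error, and the motion when $\al$ and $\eps$ are comparable.

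One would like a single sliding law for each ratio $\mu=\al/\eps$, accurate to the width $|\al|+\eps$ of the switching layer. We prove that such a law exists in three situations.
\begin{itemize}
\item For all large $\mu$. The law is Filippov's plus an explicit correction of order $1/\mu$. The optimal error of Filippov's own law is $\al+\eps/\al$.
\item For all $\mu<1/\sup\phi'$, and so for a range of positive $\al$. The law is Utkin's, and the threshold is sharp.
\item For every $\mu$, away from a Hopf threshold, if $\dot y$ is affine in $u$ and $\log\phi'$ is strictly concave. This covers \eqref{ex} with the usual cubic or sine sigmoid.
\end{itemize}
We also show that it does not exist in general.

Several ingredients are classical. Averaging over a cycle of the fast variables is due to Pontryagin and Rodygin \cite{PR}, and was applied to fast actuators by Fridman \cite{Fr}. Here it has to be made uniform as the cycle degenerates. Removing the affine part of the field by an integration by parts is Utkin's argument \cite{U}. Uniqueness of the cycle in the third case rests on Zhang's criterion for Li\'enard equations \cite{Z}.

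Section~\ref{sec:model} recalls the model and the earlier theorems. Section~\ref{sec:main} states the results and applies them to \eqref{ex}. Section~\ref{sec:close} says what remains open, and the appendices contain the proofs.

\section{The discontinuous model and its regularization}\label{sec:model}

\subsection{The two sliding conventions}

Let $x\in\R^n$ and $y\in\R$ satisfy $\dot x=f(x,y,u)$, $\dot y=g(x,y,u)$, with $u=\sign(y)$ and $f,g$ smooth. Put $f^\pm(x)=f(x,0,\pm1)$ and $g^\pm(x)=g(x,0,\pm1)$. As in \cite{BSFJ}, we assume
\begin{equation}\label{H}
g^+(x)<0<g^-(x),\qquad \partial_ug(x,0,u)<0\quad\text{for }|u|\le1 .
\end{equation}
We take \eqref{H} to hold for all $x$, and $f,g$ to be independent of $x$ outside a ball. This only simplifies the statements. If \eqref{H} is known just near a compact piece of a sliding solution, replace $(f,g)$ by $(\chi f,\chi g-(1-\chi)u)$ for a cutoff $\chi(x)$. Whenever the errors below are small, the solution never reaches the modified region.

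\begin{definition}
Filippov's, or linear, sliding is the solution $x_F$ of
\[
\dot x=f_F(x):=\frac{f^+g^--f^-g^+}{g^--g^+}.
\]
\end{definition}

\begin{definition}
Let $U(x)\in(-1,1)$ be the root of $g(x,0,U)=0$. Utkin's, or nonlinear, sliding is the solution $x_U$ of $\dot x=f_U(x):=f(x,0,U(x))$.
\end{definition}

The part of $f$ that Filippov's rule does not see, a hidden term in the sense of \cite{J}, is
\begin{equation}\label{N}
N(x,u)=f(x,0,u)-f_F(x)-\frac{f^+-f^-}{g^+-g^-}\,g(x,0,u).
\end{equation}
It vanishes at $u=\pm1$.

\subsection{The embedded model and its known limits}

The model of \cite{BSFJ} is
\begin{equation}\label{model}
\dot x=f(x,y,u),\qquad \dot y=g(x,y,u),\qquad \eps\dot u=\phi\Big(\frac{y+\al u}{\eps}\Big)-u,
\end{equation}
with $\eps>0$ and $\al\in\R$. We write
\[
h=|\al|+\eps,\qquad \mu=\al/\eps,\qquad \kappa=1/\mu .
\]
The sigmoid $\phi$ is $C^1$, with bounded derivative and limits $\pm1$ at $\pm\infty$. We allow two kinds. A \emph{saturating} sigmoid, the kind used in \cite{BSFJ}, equals $\sign(z)$ for $|z|\ge1$ and is smooth with $\phi'>0$ on $(-1,1)$. The other kind is smooth with $\phi'>0$ on $\R$.

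For saturating $\phi$, $\al>0$ and $\kappa<1/4$, Theorem~3 of \cite{BSFJ} bounds $|x-x_F|$ on a finite time interval by
\begin{equation}\label{old}
L\big(\al+\kappa+\delta_0/\kappa+\kappa|\log(\delta_0/2)|\big).
\end{equation}
It requires $|y_0|<\al$ and $||u_0|-1|<\delta_0$, where $2e^{-1/(2C\kappa)}<\delta_0\le\kappa\al_0$. The best choice of $\delta_0$ gives the order $\al+\kappa|\log\kappa|$. Theorem~5 of \cite{BSFJ} gives $|x-x_U|\le L|\al|$ for $\al<0$, with $\kappa$ fixed and $L$ depending on $\kappa$.

\section{Sliding for every ratio of hysteresis to smoothing}\label{sec:main}

\subsection{Preparatory steps}

Fix $T>0$ and $R\ge3$. Fix $\delta\in(0,1]$ so small that $\partial_ug(x,0,u)<0$ for $|u|\le1+\delta$. A solution of \eqref{model} is \emph{admissible} if $|y_0|\le Rh$ and $|u_0|\le1+\delta$. Sliding solutions always start at $x_0=x(0)$, and $\|\cdot\|$ is the maximum over $[0,T]$. Constants may depend on $f,g,\phi,T,R,\delta$, but never on $\al$, $\eps$ or the solution.

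Put $\tau=t/\eps$, $w=y/\eps$ and $z=w+\mu u$. Freezing $x$ and letting $\eps\to0$ gives the \emph{layer system}
\begin{equation}\label{layer}
w'=g(x,0,u),\qquad u'=\phi(w+\mu u)-u .
\end{equation}
Its divergence is $\mu\phi'(z)-1$. Its only equilibrium is $u=U(x)$, $z=\phi^{-1}(U(x))$. There the Jacobian has positive determinant and trace
\[
\sigma(x,\mu)=\mu\,\psi(U(x))-1,\qquad\text{where }\psi=\phi'\circ\phi^{-1}.
\]

\begin{definition}
If \eqref{layer} has exactly one periodic orbit, $F_\mu(x)$ is the time average of $f(x,0,u)$ over it. If it has none, $F_\mu(x)=f_U(x)$. The solution of $\dot x=F_\mu(x)$ is denoted by $x_\mu$.
\end{definition}

Choose $\theta\in[3/4,1)$ and $\gamma>0$ such that, for small $|y|$,
\begin{equation}\label{theta}
g\le-\gamma\quad(\theta\le u\le1+\delta),\qquad g\ge\gamma\quad(-1-\delta\le u\le-\theta).
\end{equation}
Put $\theta_1=(1+\theta)/2$, and fix $Z>0$ with $\theta_1\le\pm\phi(\pm Z)<1$. The \emph{escape time} $t_*$ is the first time at which $|z|\ge Z$, with $t_*=T$ if there is none in $[0,T]$. Finally, let
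\[
\omega(\kappa)=\kappa\int_{-1/\kappa}^{1/\kappa}\big(1-\phi(z)^2\big)\,dz .
\]
As $\kappa\to0$, this is of order $\kappa$ for saturating sigmoids and for $\tanh$. It is of order $\kappa|\log\kappa|$ for $\frac2\pi\arctan$.

\subsection{The two classical laws}

\begin{theorem}[Linear sliding, with the optimal error]\label{thm:F}
There are $h_0,\mu_0,L,c>0$ such that the following hold for $h\le h_0$ and $\mu\ge\mu_0$.
\begin{enumerate}
\item[(a)] Every admissible solution satisfies $\|x-x_F\|\le L(\al+\omega(\kappa)+t_*)$.
\item[(b)] If $|u_0-U(x_0)|\ge\rho>0$, then $t_*\le L\al$; here the constants also depend on $\rho$. Among all admissible initial data with $x_0$ in a given unit ball, those with $t_*>s$ form a proportion at most $Le^{-cs\al/\eps^2}$ by volume.
\item[(c)] Let $f=(u,1-u^2)$ and $g=-u$. Suppose that $1-\phi^2$ is integrable, or is comparable to $1/|z|$ at infinity. Then every admissible solution with $|u_0|\le1$ and $t_*\le T/2$ satisfies $\|x-x_F\|\ge c(\al+\omega(\kappa))$.
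\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:F}
Let $\phi$ be saturating, $\al>0$ and $h\le h_0$. Then
\[
\|x-x_F\|\le L(\al+\eps/\al)
\]
for admissible solutions with $|u_0|\ge\theta_1$, and for all admissible data outside a proportion $Le^{-c/\eps}$. Moreover, along a sequence of parameters with $h\to0$ and $\al$ of either sign, admissible solutions with $|u_0|=1$ converge to $x_F$ for all $f,g$ if and only if $\mu\to+\infty$.
\end{corollary}

\begin{proof}
In Appendix~\ref{app:F}, together with Theorem~\ref{thm:F}.
\end{proof}

So the logarithm in \eqref{old} can be removed, and $\eps=\al^2$ gives the error $\OO(\al)$. For $\arctan$ the logarithm is really present. The term $t_*$ cannot be dropped: if $f,g$ depend only on $u$, the equilibrium of \eqref{layer} gives a solution that follows Utkin's law for every $\mu$.

The term $\kappa$ is a systematic drift, and including it in the sliding law removes it from the error.

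\begin{theorem}[The corrected law]\label{thm:corr}
Let $\phi$ be saturating. There are $h_0,\mu_0,L>0$ with the following properties. For $\mu\ge\mu_0$ and every $x$, system \eqref{layer} has exactly one periodic orbit. The field $F_\mu$ is Lipschitz, uniformly in $\mu$, and
\begin{equation}\label{expansion}
F_\mu(x)=f_F(x)+\kappa\,\frac{g^+g^-}{g^+-g^-}\int_{-1}^1\frac{N(x,u)}{1-u^2}\,du+\OO(\kappa^2).
\end{equation}
For $h\le h_0$, every admissible solution satisfies $\|x-x_\mu\|\le L(\al+t_*)$.
\end{theorem}

\begin{proof}
In Appendix~\ref{app:corr}.
\end{proof}

The first correction in \eqref{expansion} does not depend on $\phi$. We turn now to Utkin's law, and put $\mu_U=1/\sup\phi'$.

\begin{theorem}[Nonlinear sliding, in the optimal range]\label{thm:U}
There are $h_0,L>0$ such that, if $h\le h_0$, $0<\eta\le1$ and $\mu\le(1-\eta)\mu_U$, then every admissible solution satisfies
\[
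\|x-x_U\|\le Lh/\eta .
\]
For each $\mu>\mu_U$ there are $f,g$, depending only on $u$, with the following property. For every fixed $(w_0,u_0)$ other than the equilibrium, $x(T)-x_U(T)$ has a positive limit as $\eps\to0$.
\end{theorem}

\begin{proof}
In Appendix~\ref{app:U}.
\end{proof}

\subsection{The transition between them}

\begin{theorem}[A sliding law for every ratio]\label{thm:all}
Let $\phi$ be saturating, with $\log\phi'$ strictly concave on $(-1,1)$. Let $g(x,0,u)$ be affine in $u$; the function $f$ is arbitrary.
\begin{enumerate}
\item[(a)] If $\sigma(x,\mu)\le0$, the equilibrium of \eqref{layer} is globally asymptotically stable. If $\sigma(x,\mu)>0$, there is exactly one periodic orbit. It is hyperbolic and attracts every orbit except the equilibrium. The field $F_\mu(x)$ is continuous in $(x,\mu)\in\R^n\times\R$, equals $f_U(x)$ where $\sigma\le0$, and tends to $f_F(x)$ as $\mu\to+\infty$.
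\item[(b)] For $\eta,\rho>0$ there are $h_0,L>0$ such that the following holds for all $(\al,\eps)$ with $h\le h_0$. Suppose that $|\sigma(x_\mu(t),\mu)|\ge\eta$ on $[0,T]$. If this $\sigma$ is positive, suppose also that $|u_0-U(x_0)|\ge\rho$. Then an admissible solution satisfies
\[
\|x-x_\mu\|\le L(|\al|+\eps).
\]
\item[(c)] Let $X$ be any uniform limit on $[0,T]$ of the $x$-components of admissible solutions, with $\eps_k\to0$ and $\mu_k\to\mu\in\R$. Then $\dot X=f_U(X)$ whenever $\sigma(X,\mu)\le0$. Each maximal time interval on which $\sigma(X,\mu)>0$ splits into two parts, either of which may be empty. On the first $\dot X=f_U(X)$, and on the second $\dot X=F_\mu(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Appendix~\ref{app:all}.
\end{proof}

The hypothesis on $\phi$ holds for $\sin(\pi z/2)$, for $(3z-z^3)/2$, and for the $C^\infty$ sigmoid with $\phi'$ proportional to $e^{-1/(1-z^2)}$.

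The order $h$ in (b) cannot be improved. For $f=u$ and $g=-u$ we have $F_\mu=0$, and $x+y$ is conserved. By the proof of Lemma~\ref{lem:conf}, a solution with $y_0=3h$ reaches $y\le2h$ in time $\OO(h)$, so its error is at least $h$.

\subsection{A sketch of the transition in the example}

Take \eqref{ex} with $\phi=\sin(\pi z/2)$ on $[-1,1]$. Then $U=-1/2$ and $\psi(U)=\pi\sqrt3/4$. The switch settles at $U$ for all
\[
\al/\eps\le\frac4{\pi\sqrt3}\approx0.735,
\]
and the sliding velocity is exactly Utkin's $0.175$. Beyond this ratio the switch oscillates on a cycle, which approaches the hysteresis loop as $\mu\to\infty$. The velocity varies continuously and tends to Filippov's $-0.2$. In particular, at some ratio the sliding stops altogether. Here $N=u^3-u$ is odd, so the first correction in \eqref{expansion} vanishes and $F_\mu=-0.2+\OO(\kappa^2)$.

\subsection{The hypotheses cannot be dropped}

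Suppose that $f,g$ depend only on $u$. Then \eqref{layer} is exact, and as $\eps\to0$ with $\mu,w_0,u_0$ fixed, the sliding velocity is the long-time average of $f$. Call the model \emph{multistable} if the velocities arising from two nonempty open sets of admissible $(w_0,u_0)$ form disjoint sets. In that case no sliding law describes almost all solutions.

\begin{theorem}\label{thm:no}
Let $\phi$ be saturating. There are $f,g,\mu$, with $g$ satisfying \eqref{H}, for which the model is multistable. Such an example exists with $g$ affine if and only if $\log\phi'$ is not strictly concave.
\end{theorem}

\begin{proof}
In Appendix~\ref{app:no}.
\end{proof}

\section{Closing remarks}\label{sec:close}

The choice between the two conventions is governed by the ratio $\al/\eps$. Utkin's law holds on a half-line that includes positive values. Filippov's law holds for all fields only in the limit $\al/\eps\to+\infty$.

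Some questions remain. Theorem~\ref{thm:all}(c) gives no rate at the threshold $\sigma=0$. Nor does it determine the length of the first part of each interval. For analytic systems such a delay after a Hopf bifurcation is a known effect \cite{Ne}. For general $g$ and intermediate $\mu$, Theorem~\ref{thm:no} shows that one must allow set-valued laws, such as those of \cite{AV}. We have proved Theorems~\ref{thm:corr} and~\ref{thm:all} only for saturating sigmoids.

\appendix

\section{Two estimates used throughout}

Below, $C$ and $c$ are positive constants that may change from line to line, and $h$ is small. Since $f,g$ are independent of $x$ outside a ball, compactness arguments apply to $x$. Write $p=\phi(z)$ and $\zeta=z'$, so that \eqref{model} becomes
\[
x'=\eps f,\qquad w'=g,\qquad u'=p-u,\qquad \zeta=g+\mu(p-u).
\]
Lemmas~\ref{lem:conf} and~\ref{lem:half} also apply to the layer system, for which admissible means $|w_0|\le R(1+|\mu|)$ and $|u_0|\le1+\delta$.

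\begin{lemma}\label{lem:conf}
Admissible solutions satisfy $|u|\le1+\delta e^{-\tau}$ and $|w|\le C(1+|\mu|)$, that is, $|y|\le Ch$. Orbits of \eqref{layer} are bounded in forward time, and periodic ones lie in $|u|\le1$, $|w|\le2|\mu|+C$.
\end{lemma}

\begin{proof}
The bound on $u$ follows from $|p|\le1$. While $w\ge2|\mu|+Z$ we have $z\ge Z$, and so $p\ge\theta_1$. After a bounded fast time $u\ge\theta$, and from then on $w'\le-\gamma$. Thus $w$ rises by at most $C$ during such an excursion, and the excursion ends. Negative $w$ is treated in the same way. The resulting bound keeps $y$ in the range of \eqref{theta}.
\end{proof}

\begin{lemma}\label{lem:corr}
Suppose that $f(x,0,u)=F(x)+\beta(x)g(x,0,u)+Q(x,u)$, where $F,\beta$ and their first derivatives are bounded. If $\dot X=F(X)$ and $X(0)=x_0$, then admissible solutions satisfy
\[
\|x-X\|\le C\Big(h+\int_0^T|Q(x,u)|\,dt\Big).
\]
\end{lemma}

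\begin{proof}
Since $y=\OO(h)$, we have $\frac d{dt}(x-\beta(x)y)=F(x)+Q+\OO(h)$. Integrate and apply Gronwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:F}: relaxation gives linear sliding to $\OO(\al+\omega)$}\label{app:F}

Here $\mu$ is large, so $h$ is comparable to $\al$ and $|w|\le C\mu$.

\subsection{One half of a hysteresis loop}

A \emph{down-switch} is a time at which $z=Z$ and $\zeta\le0$. An \emph{up-switch} is a time at which $z=-Z$ and $\zeta\ge0$. The next lemma uses only $\pm\phi(\pm Z)\ge\theta_1$, so for saturating $\phi$ it also holds with $Z=1$.

\begin{lemma}\label{lem:half}
If $|z|\ge Z$ at some time, a switch occurs within fast time $C\mu$. A down-switch $\tau_0$ is followed by times $\tau_1<\tau_2<\tau_3$ with these properties.
\begin{enumerate}
\item[(i)] On $[\tau_0,\tau_1]$, $z$ decreases from $Z$ to $-Z$, and $u\ge\phi(Z)-C\kappa>\theta$.
\item[(ii)] On $[\tau_1,\tau_2]$, $u$ decreases to $-\theta$. Also $\tau_2-\tau_0\le C$ and $z(\tau_2)\le-\mu$.
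\item[(iii)] We have $z<-Z$ on $(\tau_1,\tau_3)$, and $\tau_3$ is an up-switch. On $[\tau_2,\tau_3]$ we have $u\le-\theta$, and $w$ increases by at least $\mu/2$. Also $c\mu\le\tau_3-\tau_2\le C\mu$.
\item[(iv)] $\int_{\tau_0}^{\tau_3}(1+p)\,d\tau\le C\mu\,\omega(\kappa)$.
\end{enumerate}
The symmetric statements hold after an up-switch.
\end{lemma}

\begin{proof}
While $z\ge Z$, we have $u\ge\theta$ and $w'\le-\gamma$ after a bounded time. This can last at most $C\mu$, and it ends in a down-switch. The case $z\le-Z$ is symmetric.

Differentiating $\zeta$ and using $\mu(p-u)=\zeta-g$ gives
\[
\zeta'=\mu\phi'(z)\zeta-(1-\kappa\,\partial_ug)(\zeta-g)+\OO(\eps).
\]
Since $\phi'\ge0$ and $\partial_ug<0$, it follows that
\begin{equation}\label{barrier}
u\ge\theta,\quad-\gamma/2\le\zeta\le0\quad\Longrightarrow\quad\zeta'\le-\gamma/4 .
\end{equation}
So, while $u\ge\theta$, the inequality $\zeta\le0$ persists once it holds, and one time unit later $\zeta\le-\gamma/4$. The symmetric statement holds while $u\le-\theta$.

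(i) At $\tau_0$ we have $\mu(p-u)=\zeta-g\le C$, so $u\ge\phi(Z)-C\kappa$. As long as $u\ge\theta$ and $z\ge-Z$, the variable $w$ decreases. Hence $u=\kappa(z-w)\ge u(\tau_0)-2Z\kappa>\theta$. By \eqref{barrier}, $z$ decreases and reaches $-Z$ within a bounded time, at $\tau_1$.

(ii) As long as $z\le-Z$ and $u\ge-\theta$, we have $u'\le-(\theta_1-\theta)$ and $\zeta\le C-\mu(\theta_1-\theta)<0$. So $u$ reaches $-\theta$ within a bounded time, at $\tau_2$. Meanwhile $w$ changes by $\OO(1)$. Therefore $z(\tau_2)\le-2\theta\mu+C\le-\mu$.

(iii) Until $z$ returns to $-Z$ we have $p\le-\theta_1$, hence $u\le-\theta$ and $w'\ge\gamma$. So it returns at a time $\tau_3\le\tau_2+C\mu$, which is an up-switch. As $u(\tau_3)\le u(\tau_2)$, the variable $w=z-\mu u$ has increased by at least $\mu-Z$. This gives the lower bound on the time.

(iv) Let $\bar\tau$ be the first zero of $\zeta$ after $\tau_2$. On $[\tau_2,\bar\tau]$ we have $z\le-\mu$. From $\bar\tau+1$ to $\tau_3$ we have $\zeta\ge\gamma/4$, so we can integrate with respect to $z\in[-C\mu,-Z]$. The remaining times have bounded total length. Hence the integral is at most
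\[
C+C\mu\big(1+\phi(-\mu)\big)+C\int_{-\mu}^{-Z}(1+\phi)\,dz .
\]
By monotonicity of $\phi$, the middle term is bounded by a multiple of the last. Finally $1+\phi\le1-\phi^2$ where $\phi\le0$, and $\mu\,\omega(\kappa)\ge c$.
\end{proof}

\subsection{The upper bound}

From a time at most $t_*+C\al$ onwards, the solution is a succession of half-loops, each of duration comparable to $\al$. Consider one that starts with a down-switch. Since $u'=p-u$,
\begin{equation}\label{filter}
\int(1+u)\,d\tau=\int(1+p)\,d\tau+\OO(1)
\end{equation}
over any interval. By \eqref{N} and Lemma~\ref{lem:conf}, $|N|\le C|1+u|\le C(1+u+2\delta e^{-\tau})$. So (iv) shows that this half-loop contributes at most $C\eps\mu\omega=C\al\omega$ to $\int|N|\,dt$. The other half-loops are symmetric, and there are $\OO(1/\al)$ in all. Thus $\int_0^T|N|\,dt\le C(t_*+\al+\omega)$. Lemma~\ref{lem:corr}, applied to \eqref{N}, proves (a).

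\subsection{The escape time}

Suppose $u_0\ge U(x_0)+\rho$; the other case is symmetric. Fix a large constant $K$. For $t\le K\al$ and $h$ small, we have $g\le-c\rho$ whenever $u\ge U(x_0)+\rho/2$. As long as $u$ stays in this range and $|z|<Z$, the variable $w$ decreases, so
\[
u\ge u_0-2Z\kappa>U(x_0)+\rho/2 .
\]
Hence $w'\le-c\rho$ up to time $\min(t_*,K\al)$. As $|w|\le C\mu$, this forces $t_*\le C\al/\rho$ once $K>C/\rho$.

In the strip $|z|\le Z$, the divergence of \eqref{model} is $(\mu\phi'(z)-1)/\eps+\OO(1)\ge c\al/\eps^2$. The initial data with $t_*>s$ stay in the strip up to time $s<T$. They then lie in a set of volume $\OO(\eps)$. By Liouville's formula their initial volume is at most $C\eps e^{-cs\al/\eps^2}$. The volume of all the initial data is at least $c\al$, and (b) follows.

\subsection{The lower bound}

In (c) we have $f_F=0$. The first component of $x-x_0$ is $y_0-y$, which varies by at least $\al/2$ in a half-loop, by (iii).

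The second component is $\int(1-u^2)\,dt$, whose integrand is nonnegative. There are at least $c/\al$ half-loops. It therefore suffices to show that $\int(1-u^2)\,d\tau\ge c\mu\omega$ on each. In a half-loop $u$ crosses $[-\theta,\theta]$ with $|u'|\le2$, so this integral is at least $c$. This settles the integrable case.

If $1-\phi^2$ is comparable to $1/|z|$, then $\mu\omega$ is comparable to $\log\mu$. After a down-switch, let $\tau_4$ be the first time after $\tau_2$ at which $z=-\sqrt\mu$. As in (iii), $\tau_4-\tau_2\ge c\mu$. On $[\tau_2,\tau_4]$ we have $1+p\le C/\sqrt\mu$, so $1+u(\tau_4)\le C/\sqrt\mu$. Put
\[
v=\mu-w=\mu(1+u)-z\ge-z .
\]
Then $v(\tau_2)\ge\mu$, $v(\tau_4)\le C\sqrt\mu$ and $|v'|\le C$. Also $1+p\ge1+\phi(-v)\ge c/v$. Hence $\int_{\tau_2}^{\tau_4}(1+p)\,d\tau\ge c\log\mu$. On this interval $1-u^2\ge1+u$, and \eqref{filter} completes the proof of (c). \qed

\subsection{Proof of Corollary \ref{cor:F}}

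For $0<\mu\le\mu_0$ the bound is trivial, since $f$ is bounded along solutions. For $\mu\ge\mu_0$ it follows from (a) and (b), with $\rho=\theta_1-\theta$ or with $s=\kappa$. This also gives convergence when $\mu\to+\infty$.

For the converse take $f=1-u^2$, $g=-u$ and $|u_0|=1$. Since $|w|\le C(1+|\mu|)$, the inequality $|u|\ge1/2$ cannot hold throughout a fast time longer than $C(1+|\mu|)$. As $|u'|\le2$, we get $x(T)-x_F(T)\ge c/(1+|\mu|)$. This excludes subsequences with $\mu$ bounded. If $\mu\to-\infty$ along a subsequence, Theorem~\ref{thm:U} gives $x(T)-x_F(T)\to T$. \qed

\section{Proof of Theorem \ref{thm:corr}: the cycle gives the sliding law to $\OO(\al)$}\label{app:corr}

We now use Lemma~\ref{lem:half} with $Z=1$. By part (ii), applied with the original $Z$, every solution reaches $|z|\ge1$ by time $t_*+C\al$. After a down-switch we have $p=-1$ on $[\tau_1,\tau_3]$, so $|1+u(\tau_3)|\le3e^{-c\mu}\le\kappa^2$. Thus $||u|-1|\le\kappa^2$ at every switch after the first.

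We take as section the segment $z=1$, $|u-1|\le\kappa^2$, with coordinate $a=u$. On it $\zeta\le-\gamma/2$. A \emph{loop} is an arc from the section to its next return.

\subsection{Comparison of loops}

Consider a loop of \eqref{layer} at $x=\xi$. Let it start at $a$, end at $a_1$ and have fast duration $S$, and put $I=\int f\,d\tau$. Tildes refer to a second loop. This is either a loop of \eqref{model} along which $|x-\xi|+|y|+\eps\le r$, or a loop of \eqref{layer} at a point within $r$ of $\xi$.

\begin{lemma}\label{lem:P}
Both durations are comparable to $1+\mu$, and
\begin{equation}\label{P}
|a_1-\tilde a_1|\le\tfrac12|a-\tilde a|+Cr,\qquad |S-\tilde S|+|I-\tilde I|\le C(1+\mu)\big(|a-\tilde a|+r\big).
\end{equation}
\end{lemma}

\begin{proof}
The durations are given by Lemma~\ref{lem:half}. Put $\Delta=|a-\tilde a|+r$. We show that over the first half-loop the durations and integrals differ by at most $C\mu\Delta$, and the final values of $u$ by at most $\Delta/4$. The second half is symmetric, and the two together give \eqref{P}.

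While $z$ goes from $1$ to $-1$, both solutions have $\zeta\le-\gamma/2$, by \eqref{barrier}. With $z$ as independent variable,
\[
\frac{dw}{dz}=\frac g\zeta,\qquad\frac{d\tau}{dz}=\frac1\zeta,\qquad\frac{dI}{dz}=\frac f\zeta,
\]
where $u=\kappa(z-w)$ and $\zeta=g+\mu\phi(z)-z+w$. At equal $z$, the term $\mu\phi(z)$ cancels from $\zeta-\tilde\zeta$. So the right-hand sides for the two solutions differ by at most $C(r+|w-\tilde w|)$, uniformly in $\mu$. Initially $|w-\tilde w|=\mu|a-\tilde a|$. By Gronwall's inequality, at $z=-1$ the values of $w$, $\tau$ and $I$ differ by at most $C\mu\Delta$. The values $u_1,\tilde u_1$ of $u$ differ by at most $C\Delta$.

Restart both clocks at this point, with time $s$. Until the next switch, $u=-1+(1+u_1)e^{-s}$. Hence $|u-\tilde u|\le C\Delta e^{-s}$. Integrating $w'=g$ over a time at most $C\mu$ gives $|z-\tilde z|\le C\mu\Delta$ up to the earlier of the two switches. Both switches occur at times $s\ge c\mu$, and for such $s$ we have $\zeta=g-\mu(1+u)\ge\gamma/2$. So the switching times differ by at most $C\mu\Delta$, and so do the integrals. The final values of $u$ differ by at most $C\mu\Delta e^{-c\mu}\le\Delta/4$.
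\end{proof}

Taking $r=0$, we see that the return map of \eqref{layer} is a contraction of the section. Let $a(\xi)$ be its fixed point. In the strip $|z|<Z$, with the original $Z$, the divergence is positive. By Bendixson's criterion no periodic orbit lies in that strip. So each periodic orbit meets the section, and there is exactly one. By \eqref{P}, both $a(\xi)$ and $F_\mu(\xi)=I/S$ are Lipschitz in $\xi$, uniformly in $\mu$.

\subsection{Summing over loops}\label{app:sum}

Let $t_1<t_2<\cdots$ be the times at which a solution of \eqref{model} meets the section, at the points $a_k$. Put $x_k=x(t_k)$ and $d_k=|a_k-a(x_k)|$. Since $\eps(1+\mu)=h$, each $t_{k+1}-t_k$ is comparable to $h$. Compare the $k$th loop with the periodic orbit at $\xi=x_k$, using \eqref{P} with $r=Ch$. As $a(\cdot)$ is Lipschitz, we get
\[
d_{k+1}\le\tfrac12d_k+Ch,\qquad \big|x_{k+1}-x_k-(t_{k+1}-t_k)F_\mu(x_k)\big|\le Ch(h+d_k).
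\]
There are $\OO(1/h)$ loops, so $\sum d_k\le C$. Summing, and using that $F_\mu$ is Lipschitz, gives
\begin{equation}\label{integral}
x(t)-x_0=\int_0^tF_\mu(x(s))\,ds+\OO(h+t_1).
\end{equation}
Here $t_1\le t_*+C\al$, and Gronwall's inequality gives the error bound.

\subsection{The first correction}

On the periodic orbit $\oint g\,d\tau=0$, so $F_\mu-f_F$ is the mean of $N$. After a down-switch we have $u=1-\OO(\kappa)$ on $[\tau_0,\tau_1]$, and $u'=-(1+u)$ on $[\tau_1,\tau_3]$. Therefore
\[
\int_{\tau_0}^{\tau_3}N\,d\tau=\int_{-1}^1\frac{N}{1+u}\,du+\OO(\kappa).
\]
Over this half-loop $w$ increases by $2\mu+\OO(1)$, and $\int(g-g^-)\,d\tau=\OO(1)$. So its duration is $2\mu/g^-+\OO(1)$. The other half gives the same formulas with $1-u$ and $|g^+|$. Adding,
\[
\oint N\,d\tau=2\int_{-1}^1\frac N{1-u^2}\,du+\OO(\kappa),\qquad S=2\mu\,\frac{g^+-g^-}{g^+g^-}+\OO(1).
\]
Their quotient gives \eqref{expansion}. \qed

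\section{Proof of Theorem \ref{thm:U}: a Lyapunov function gives nonlinear sliding to $\OO(h)$}\label{app:U}

Write $U=U(x)$ and $\nu=u-U$, and define
\[
H(x,w,u)=\int_0^{w+\mu U}\big(\phi(s)-U\big)\,ds-\int_U^ug(x,0,s)\,ds .
\]
By Lemma~\ref{lem:conf}, both $H$ and $\partial_xH$ are $\OO(1+|\mu|)=\OO(h/\eps)$ along the solution. Also $g(x,y,u)=g(x,0,u)+\OO(h)$. Hence
\begin{align*}
\eps\dot H&=g(x,0,u)\big[\phi(w+\mu U)-U-\phi(w+\mu u)+u\big]+\OO(h)\\
&=g(x,0,u)\,\nu\,(1-\mu m)+\OO(h),
\end{align*}
where $m=\int_0^1\phi'(w+\mu U+s\mu\nu)\,ds$ lies in $[0,\sup\phi']$. We have $1-\mu m\ge\eta$, and $g(x,0,u)\nu\le-c\nu^2$ by \eqref{H}. Integrating gives
\[
\int_0^T\nu^2\,dt\le Ch/\eta .
\]
With $\beta=(\partial_uf/\partial_ug)(x,0,U)$, Taylor's formula gives $f(x,0,u)=f_U+\beta g(x,0,u)+\OO(\nu^2)$. Lemma~\ref{lem:corr} now proves the bound.

If $\mu>\mu_U$, choose a constant $U$ with $\mu\psi(U)>1$, and take $g=U-u$ and $f=(u-U)^2$. The equilibrium is repelling. By the Poincar\'e--Bendixson theorem every other orbit tends to a periodic orbit. On it the mean of $f$ is positive, whereas $f_U=0$. \qed

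\section{Proof of Theorem \ref{thm:all}: log-concavity gives one law for every ratio}\label{app:all}

\subsection{The phase portrait}

For $\mu\le0$ the divergence of \eqref{layer} is negative and the equilibrium is a sink. By the theorems of Bendixson and Poincar\'e--Bendixson it attracts every orbit.

Let $\mu>0$, and write $g(x,0,u)=-b(u-U)$ with $b>0$. Then $(b+\mu)(p-u)=\zeta+b(p-U)$. So $(z,\zeta)$ are $C^1$ coordinates, in which \eqref{layer} is the Li\'enard system
\begin{equation}\label{lienard}
z'=\zeta,\qquad\zeta'=D(z)\zeta-\ell(z),\qquad D=\mu\phi'-1,\quad\ell=b(\phi-U).
\end{equation}
The function $\ell$ has the sign of $z-z_*$, where $z_*=\phi^{-1}(U)$, and $D(z_*)=\sigma$. Since $\psi'\circ\phi=(\log\phi')'$, the hypothesis on $\phi$ says that $\psi$ is strictly concave. It extends continuously by $\psi(\pm1)=0$. Thus $D=\mu\psi(\phi)-1$ is a strictly concave function of $\ell$.

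For real $\lambda$ put $k_\lambda(s)=s/(1-\lambda s)$. On the half-plane $\lambda\zeta<1$, define
\[
E_\lambda=\int_{z_*}^z\ell(s)\,ds+\int_0^\zeta k_\lambda(s)\,ds .
\]
It has a strict minimum at the equilibrium, and along orbits
\begin{equation}\label{E}
E_\lambda'=(D-\lambda\ell)\,\frac{\zeta^2}{1-\lambda\zeta}.
\end{equation}

Suppose $\sigma\le0$. Let $\lambda$ be the slope of $D$, as a function of $\ell$, at $\ell=0$. Then $D-\lambda\ell<0$ for $z\ne z_*$, so the equilibrium is Lyapunov stable. The half-plane is positively invariant, because
\[
(1-\lambda\zeta)'=D\,(1-\lambda\zeta)-(D-\lambda\ell)\ge D\,(1-\lambda\zeta).
\]
A periodic orbit would meet $\zeta=0$ and so lie in the half-plane, contradicting \eqref{E}. By Poincar\'e--Bendixson the equilibrium attracts every orbit.

Suppose $\sigma>0$. Then concavity implies that $D/\ell$ is nonincreasing on each side of $z_*$, which is Zhang's condition for uniqueness \cite{Z}. We also need hyperbolicity. For a strictly monotone quotient this is proved in \cite[Theorem 1.1]{CCT}, by fitting comparison systems to arcs of the orbit. Our quotient is constant where $\phi$ saturates, so we give a direct proof in the same spirit.

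\begin{lemma}\label{lem:hyp}
If $\sigma>0$, every periodic orbit of \eqref{lienard} satisfies $\oint D\,d\tau<0$.
\end{lemma}

\begin{proof}
The orbit consists of two graphs, $\zeta=A(z)>0$ and $\zeta=-B(z)<0$, over an interval $(z_-,z_+)$ containing $z_*$. With $W=A+B$,
\[
A_z=D-\ell/A,\qquad B_z=-D-\ell/B,\qquad W_z=-\ell W/(AB).
\]
For each $z$, the integral $\int_{-B}^Ak_\lambda(s)\,ds$ increases from $-\infty$ to $+\infty$ as $\lambda$ runs through $(-1/B,1/A)$. Its derivative is $M=\int_{-B}^Ak_\lambda^2\,ds>0$. Let $\lambda=\lambda(z)$ be its zero, which is $C^1$ in $z$. Put
\[
e=D-\lambda\ell,\qquad K_+=k_\lambda(A)>0,\qquad K_-=-k_\lambda(-B)>0 .
\]
Then $A_z=e-\ell/K_+$, $B_z=-e-\ell/K_-$ and $K_++K_-=WK_+K_-/(AB)$. Differentiating the equation for $\lambda$ gives $M\lambda_z+K_+A_z-K_-B_z=0$, that is,
\begin{equation}\label{lam}
\lambda_z=-e\,\frac W{AB}\,\frac{K_+K_-}M .
\end{equation}
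Integrating the inequality $(K_+-k_\lambda)(k_\lambda+K_-)>0$ over $(-B,A)$, as in the variance bound of \cite{BD}, gives
\begin{equation}\label{var}
M<WK_+K_- .
\end{equation}

Next, $\lambda(z)\to(D/\ell)(z_\pm)$ as $z\to z_\pm$. Indeed, fix $\lambda_0>(D/\ell)(z_+)$. For $z$ near $z_+$, formula \eqref{E} shows that $E_{\lambda_0}$ decreases along the short arc from $(z,A)$ to $(z,-B)$. So $\int_{-B}^Ak_{\lambda_0}\,ds>0$, which means $\lambda(z)<\lambda_0$. The reverse inequality and the end $z_-$ are treated in the same way.

We claim that $e\ge0$. Suppose $e<0$ at a point to the right of $z_*$, so that $\lambda>D/\ell$ there. By \eqref{lam}, $\lambda$ increases while $e<0$, and $D/\ell$ does not increase. So the gap persists up to $z_+$, contradicting the limit just found. To the left of $z_*$, the inequality $e<0$ means $\lambda<D/\ell$, and this gap likewise persists down to $z_-$. This proves the claim. Also $e(z_*)=\sigma>0$.

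Finally, $DW/(AB)=eW/(AB)-\lambda W_z$, and $\lambda W\to0$ at both ends. Integrating by parts and using \eqref{lam},
\[
\oint D\,d\tau=\int_{z_-}^{z_+}\frac{DW}{AB}\,dz=\int_{z_-}^{z_+}\frac{eW}{AB}\Big(1-\frac{WK_+K_-}M\Big)dz .
\]
This is negative by \eqref{var}.
\end{proof}

So for $\sigma>0$ all periodic orbits are hyperbolic and attracting. They are nested, since each surrounds the equilibrium. If there were two, a nonperiodic orbit between them would tend to a periodic orbit in backward time, which is impossible. The equilibrium is repelling, so by Poincar\'e--Bendixson there is exactly one periodic orbit, and it attracts every other nonconstant orbit.

By hyperbolicity, $F_\mu(x)$ is $C^1$ in $(x,\mu)$ where $\sigma>0$. Its limit as $\mu\to+\infty$ is given by \eqref{expansion}. Continuity where $\sigma\le0$ is shown in section~\ref{app:thr}.

\subsection{The uniform error}\label{app:unif}

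For $\mu\le0$, part (b) follows from Theorem~\ref{thm:U}. For $\mu\ge\mu_0(\rho)$ it follows from Theorems~\ref{thm:corr} and~\ref{thm:F}(b). Let $0\le\mu\le\mu_0$. Then $h$ is comparable to $\eps$, and $(w,u)$ stays in a compact set.

Use the coordinates $\hat z=z-\phi^{-1}(U(x))$ and $\nu=u-U(x)$. In them, a solution of \eqref{model} satisfies the layer system at any fixed $\xi$ up to an error $\OO(|x-\xi|+\eps)$. We prove \eqref{integral}, with remainder $\OO(h)$, for as long as $|\sigma(x,\mu)|\ge\eta/2$.

Suppose $\sigma\le-\eta/2$. The equilibrium is hyperbolic and globally attracting. By compactness there is a fast time $S$ over which the layer flow at least halves $|(\hat z,\nu)|$, for all the parameters and points concerned. For the full system, the norms $d_k$ at the fast times $kS$ then satisfy $d_{k+1}\le d_k/2+C\eps$. So $|\nu|\le C(e^{-c\tau}+\eps)$, which gives the claim.

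Suppose $\sigma\ge\eta/2$. Take the transversal section $\nu=0$, $\hat z>0$, with coordinate $a=\hat z$. The periodic orbit meets it at a point $a(\xi)$, which is $C^1$ in $(\xi,\mu)$. By hyperbolicity and compactness there are $j$ and $r_0$, independent of the parameters, such that the $j$th return map contracts by a factor $1/2$ within $2r_0$ of $a(\xi)$. Call $j$ turns a loop. Loops have bounded duration, so Gronwall's inequality and transversality give \eqref{P} near $a(\xi)$, for small $r$.

By compactness and continuous dependence, a solution starting at distance at least $\rho$ from the equilibrium meets the section within $r_0$ of $a(x)$ after a bounded fast time. The argument of section~\ref{app:sum} now applies with $t_1=\OO(h)$. Its recursion for $d_k$ keeps all later crossings within $r_0$ of the fixed point.

In both cases $F_\mu$ is uniformly Lipschitz on the set concerned. Gronwall's inequality gives $|x-x_\mu|\le Lh$. For small $h$ this keeps $|\sigma(x,\mu)|\ge\eta/2$ up to time $T$, which proves (b).

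\subsection{Passage through the threshold}\label{app:thr}

Suppose $\sigma(\xi,\mu)\le0$, and let $\eta>0$. Global asymptotic stability is uniform on compact sets. So there is $S$ such that the average of $f$ over $[0,S]$ is within $\eta$ of $f_U(\xi)$, for every layer orbit starting in the compact set of Lemma~\ref{lem:conf}. By continuous dependence the same holds, with $2\eta$, for nearby parameters. It also holds for the full system when $\eps$ is small and $x$ is near $\xi$.

Applied to periodic orbits, this shows that $F$ is continuous at $(\xi,\mu)$, which completes (a). Now apply it to consecutive windows of fast length $S$ along the solutions in (c). It shows that the difference quotients of $X$ tend to $f_U(\xi)$ at any time at which $X=\xi$.

Consider next a maximal interval on which $\sigma(X,\mu)>0$. Call a time $t$ in it \emph{active} if $(w_k,u_k)(t)$ does not converge to the equilibrium at $(X(t),\mu)$. Before the infimum of the active times, dominated convergence gives $\dot X=f_U(X)$. At an active time $t$, a subsequence stays a fixed distance from the equilibrium. Apply section~\ref{app:unif} to this subsequence, starting from time $t$, and pass to the limit in \eqref{integral}. This gives $\dot X=F_\mu(X)$ on the rest of the interval, and proves (c). \qed

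\section{Proof of Theorem \ref{thm:no}: otherwise several laws can coexist}\label{app:no}

Let $g=g(u)$ satisfy \eqref{H}, with zero $U$ and $b=-g'(U)$. Put
\[
\Theta=\psi''(U)\big(1+b\psi(U)\big)+\psi'(U)\,g''(U)/b .
\]

\begin{lemma}\label{lem:hopf}
If $\Theta>0$, the model is multistable for some $f$ and some $\mu$.
\end{lemma}

\begin{proof}
At $\mu=1/\psi(U)$ the eigenvalues at the equilibrium cross the imaginary axis with nonzero speed, at $\pm i\sqrt{b\psi(U)}$. By Hopf's theorem \cite{MM}, there are periodic orbits $\Gamma_j$, at parameters $\mu_j\to1/\psi(U)$, which shrink to the equilibrium. After division by their amplitude they converge to a periodic solution of the linearized system.

Write $\langle\cdot\rangle$ for the mean over $\Gamma_j$, and $\nu=u-U$. From $\langle g\rangle=0$ and $p-U=\nu+\nu'$ we obtain
\[
\langle p-U\rangle=\langle\nu\rangle=\Big(\frac{g''(U)}{2b}+o(1)\Big)\langle\nu^2\rangle,\qquad
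\langle(p-U)^2\rangle=\big(1+b\psi(U)+o(1)\big)\langle\nu^2\rangle .
\]
With $\sigma_j=\mu_j\psi(U)-1$, the mean divergence on $\Gamma_j$ is therefore
\[
\mu_j\langle\psi(p)\rangle-1=\sigma_j+\tfrac12\mu_j\big(\Theta+o(1)\big)\langle\nu^2\rangle>\sigma_j
\]
for large $j$. Fix such a $j$. By Poincar\'e--Bendixson, every orbit outside $\Gamma_j$ tends to a periodic orbit.

If $\sigma_j<0$, take $f=(u-U)^2$. The velocity is zero near the attracting equilibrium and positive outside $\Gamma_j$. If $\sigma_j\ge0$, then $\Gamma_j$ is repelling, so orbits outside it tend to periodic orbits that strictly enclose it. Take a smooth $f\ge0$ that vanishes exactly on the range of $u$ along $\Gamma_j$. The velocity is zero inside $\Gamma_j$ and positive outside.
\end{proof}

The function $\psi$ is not constant, so we can choose $U$ with $\psi'(U)\ne0$. The function $g=(1-e^{\lambda(u-U)})/\lambda$ satisfies \eqref{H}, with $b=1$ and $g''(U)=-\lambda$. For a suitable $\lambda\neq0$ we have $\Theta>0$. This proves the first assertion.

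If $\log\phi'$ is strictly concave, Theorem~\ref{thm:all}(a) rules out multistability for affine $g$. Otherwise $\psi$ is not strictly concave, and there are two cases. If $\psi''(U)>0$ for some $U$, apply Lemma~\ref{lem:hopf} with $g=U-u$. If not, $\psi$ is affine near some $U$. Take $g=U-u$ and $\mu=1/\psi(U)$. Then $D=\lambda\ell$ near $z_*$ for a constant $\lambda$, so by \eqref{E} the equilibrium is a centre. For $f=(u-U)^2$, the velocity is positive and continuous across the surrounding periodic orbits, and tends to zero at the centre. So the model is multistable in this case too. \qed

\end{document}
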